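\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Dv}{\mathbf{D}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\grad}{\operatorname{grad}}

\title{Logarithmic divergences and the converse\\ of the generalized Pythagorean theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bregman divergences and the logarithmic $L^{(\pm\alpha)}$-divergences satisfy a generalized Pythagorean theorem. We prove the converse in every dimension $d\ge2$. Suppose that a statistical manifold carries a distance-like function for which the hypotenuse of a small right triangle is a strictly increasing function of the two legs. Then the manifold has constant curvature, and the function is locally a monotone transform of a Bregman or logarithmic divergence. Neither continuity nor measurability is assumed, and constant curvature already follows from a one-sided, purely ordinal condition. For the additive law on a geodesically convex manifold the classification is global. For smooth divergences we also find the exact order to which the Pythagorean relation must hold in order to force constant curvature: it is four if $d\ge3$ and five if $d=2$.
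\end{abstract}

\section{Introduction}\label{sec:intro}
Much of the usefulness of information geometry comes from the Pythagorean relation. In this paper we determine the statistical manifolds on which such a relation can hold, and the divergences which satisfy it. We first recall the known examples.

\subsection{Background}
Let $\Omega\subset\mathbb{R}^d$ be open and convex, let $\lambda\in\mathbb{R}$, and let $\varphi$ be a smooth function on $\Omega$ with $D^2\varphi+\lambda(D\varphi)(D\varphi)^\top>0$. In the parameterization of \cite{WZ22}, the logarithmic divergence of $\varphi$ is
\begin{equation}\label{eqn:L}
\Lv_{\lambda,\varphi}[\xi:\xi']=\varphi(\xi)-\varphi(\xi')-\frac1\lambda\log\bigl(1+\lambda D\varphi(\xi')\cdot(\xi-\xi')\bigr),
\end{equation}
wherever the logarithm exists. At $\lambda=0$ we take the limit, which is the Bregman divergence. For $\alpha>0$, the case $\lambda=\alpha$ is the $L^{(-\alpha)}$-divergence of $\varphi$, and the case $\lambda=-\alpha$ is the $L^{(\alpha)}$-divergence of $-\varphi$.

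Extending the dually flat theory \cite{AN00} and his work with Pal \cite{PW18}, Wong \cite{W18} proved that the dualistic structure induced by $\Dv=\Lv_{\lambda,\varphi}$ is dually projectively flat with constant curvature $\lambda$, and that
\begin{equation}\label{eqn:P}
\Dv[r:p]=\Dv[r:q]+\Dv[q:p]
\end{equation}
whenever the primal geodesic from $q$ to $r$ is orthogonal to the dual geodesic from $q$ to $p$ \cite[Theorem 16]{W18}. He also proved a partial converse: a dually projectively flat manifold of constant curvature is locally induced by a divergence of the form \eqref{eqn:L} \cite[Theorems 18 and 19]{W18}. Earlier, Kurose \cite{K94} had constructed on manifolds of constant curvature a geometric divergence obeying the law $(a,b)\mapsto a+b-\lambda ab$. Wong and Yang \cite{WY19} identified it with a monotone transform of \eqref{eqn:L} and noted that the assumption of projective flatness is redundant. They also related curvature to a fourth order coefficient of the defect in \eqref{eqn:P} \cite{WY19,WY22}. Kobayashi and Ohno \cite{KO22} showed that constant curvature is equivalent to projective flatness together with $R=R^*$.

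In these works the Pythagorean relation is a consequence of assumptions on the curvature or on the form of the divergence. Canonical divergences have been proposed for general statistical manifolds \cite{HK00,AA15}, so one may ask whether \eqref{eqn:P}, or some deformation of it, survives beyond constant curvature. The closest results in this direction that we know of have a linear structure given in advance. Csisz\'ar \cite{C91} characterized separable Bregman divergences by axioms which include transitivity of projections onto affine subspaces. Gudder and Strawther \cite{GS75} studied orthogonally additive and orthogonally increasing functions on inner product spaces, which corresponds to the translation invariant Euclidean case of our problem.

\subsection{Summary of main results}
Throughout, $(\M,g,\nabla,\nabla^*)$ is a smooth connected statistical manifold of dimension $d\ge2$. Thus $g=\langle\cdot,\cdot\rangle$ is a Riemannian metric, and $\nabla,\nabla^*$ are torsion-free connections which are dual with respect to $g$. A triple $(r,q,p)$ is a \emph{right triangle} if
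\[
r=\exp_qv,\qquad p=\exp^*_qw,\qquad \langle v,w\rangle=0,
\]
where $v$ and $w$ may vanish. A property holds for \emph{small} right triangles if it holds whenever $|v|,|w|<\epsilon$, with $\epsilon>0$ locally uniform in $q$.

A \emph{pre-divergence} is any function $\Dv\ge0$ on a neighborhood of the diagonal of $\M\times\M$ which vanishes exactly on the diagonal. It need not be measurable, and it is not required to induce the given structure. We say that $\Dv$ has the \emph{order property} if, for small right triangles $(r,q,p)$ and $(r',q,p)$,
\begin{equation}\label{eqn:O}
\Dv[r:q]<\Dv[r':q]\quad\Longrightarrow\quad\Dv[r:p]<\Dv[r':p].
\end{equation}
This is a form of transitivity of projections: to decide which of $r,r'$ is closer to $p$, one may first replace $p$ by its projection $q$. Clearly \eqref{eqn:P} implies \eqref{eqn:O}.

When the curvature is a constant $\lambda$, we write $\Lv$ for the canonical divergence. It is recalled in Section \ref{sec:log}, and is given by \eqref{eqn:L} in suitable local coordinates.

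\begin{theorem}\label{thm:order}
There is a pre-divergence with the order property if and only if $\M$ has constant curvature. For any such $\Dv$, each point has a neighborhood in which $\Lv[x:p]<\Lv[x':p]$ implies $\Dv[x:p]<\Dv[x':p]$.
\end{theorem}

Next we allow an arbitrary law of addition. We say that $\Dv$ obeys a \emph{Pythagorean law} if there is a function $F$ on a subset of $[0,\infty)^2$, strictly increasing in each variable, such that $\Dv[r:p]=F(\Dv[r:q],\Dv[q:p])$ for small right triangles.

\begin{theorem}\label{thm:law}
If a pre-divergence $\Dv$ obeys a Pythagorean law, then $\M$ has constant curvature, and each point has a neighborhood on which $\Dv=\tau\circ\Lv$ with $\tau$ strictly increasing. If the law is \eqref{eqn:P}, then $\Dv=c\Lv$ near the diagonal for a constant $c>0$.
\end{theorem}

Conversely, if $\tau$ is strictly increasing and $\tau(0)=0$, then $\tau\circ\Lv$ obeys the law $F(a,b)=\tau(\tau^{-1}a+\tau^{-1}b)$. In particular, no definition of canonical divergence can yield a Pythagorean law outside constant curvature.

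For the additive law we obtain a global converse of \cite[Theorem 16]{W18}.

\begin{theorem}\label{thm:global}
Suppose that any two points of $\M$ are joined by a primal geodesic, and let $\Dv$ be a pre-divergence defined on all of $\M\times\M$. Then \eqref{eqn:P} holds for all right triangles if and only if there is a diffeomorphism $\xi$ from $\M$ onto an open convex set such that
\[
\Dv[x:y]=c\,\Lv_{\lambda,\varphi}[\xi(x):\xi(y)],\qquad x,y\in\M,
\]
where $c>0$ and $\Lv_{\lambda,\varphi}$ induces $(g,\nabla,\nabla^*)$. Such a $\Dv$ is unique up to a constant factor.
\end{theorem}

For example, on a nondegenerate $\mathcal{F}^{(\alpha)}$-family \cite[Section 4]{W18}, with its induced geometry, the R\'enyi divergence of order $1+\alpha$ is up to a constant the only solution of \eqref{eqn:P} among pre-divergences.

Our last result concerns a smooth divergence $\Dv$ which induces $(g,\nabla,\nabla^*)$ in the sense of Eguchi \cite{E92}. We call it \emph{Pythagorean to order $k$} if, at every $q$, the two sides of \eqref{eqn:P} differ by $O((|v|+|w|)^{k+1})$ for orthogonal $v,w$.

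\begin{theorem}\label{thm:finite}
Let $k=4$ if $d\ge3$ and $k=5$ if $d=2$. If the structure is induced by a divergence which is Pythagorean to order $k$, then it has constant curvature. In no dimension can $k$ be lowered.
\end{theorem}

Let us comment on the hypotheses. If $d=1$, every right triangle is degenerate and \eqref{eqn:P} is vacuous. Strict monotonicity of $F$ is needed, since the function equal to $1$ off the diagonal obeys the law $\max(a,b)$ on every manifold. Some convexity is needed in Theorem \ref{thm:global}: in a thin Euclidean annulus no right triangle has two antipodal vertices, so $\Dv$ can be changed at will on such pairs. We do not prove a global statement for non-additive laws.

Sections \ref{sec:hessian} and \ref{sec:curvature} contain the main argument. The order property forces the dual geodesics issuing from a point to have orthogonal hypersurfaces. These turn out to be level sets of smooth solutions of $\nabla du=g+n\,du\otimes du$, and the existence of enough solutions determines the curvature. The first step adapts Carath\'eodory's inaccessibility argument \cite{C09}. Our chains of right triangles, and the treatment of exceptional levels in Section \ref{sec:laws}, resemble arguments in \cite{GS75} and in the elementary proof of Gleason's theorem \cite{CKM85}. The last step is related to the characterization of Riemannian space forms by umbilical geodesic spheres (see \cite{CV81}).

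\section{Constant curvature and the canonical divergence}\label{sec:log}
The material of this section is essentially known \cite{K94,W18,WY19}. We derive it in the form used later.

\subsection{Notations}
Write $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$ for the curvature of $\nabla$. Constant curvature $\lambda$ means that $R(X,Y)Z=\lambda(\langle Y,Z\rangle X-\langle X,Z\rangle Y)$. Since $R^*(X,Y,Z,W)=-R(X,Y,W,Z)$, the same formula then holds for $R^*$. The tensor $C=\nabla g=-\nabla^*g$ is totally symmetric. If $\omega=\langle E,\cdot\rangle$, duality gives
\begin{equation}\label{eqn:dual}
(\nabla_X\omega)(Y)=\langle\nabla^*_XE,Y\rangle .
\end{equation}
In particular $\nabla du(X,Y)=\langle\nabla_X^*\grad u,Y\rangle$.

\subsection{The canonical divergence}
\begin{lemma}\label{lem:rho}
Let $\M$ be simply connected with constant curvature $\lambda$. There is a unique smooth function $\rho$ on $\M\times\M$ such that, for each $y$, the function $u=\rho[\cdot:y]$ solves
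\begin{equation}\label{eqn:rho}
\nabla du=(1-\lambda u)g,\qquad u(y)=0,\qquad du(y)=0 .
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] $\rho[x:\cdot]$ solves the same problem for $\nabla^*$ with base point $x$.
\item[(ii)] Along a dual geodesic $\gamma$ with $\gamma(0)=y$ we have $\grad u=a\dot\gamma$, where $a(0)=0$ and $\dot a=1-\lambda u$. The dual statement holds for $\rho[x:\cdot]$ along primal geodesics from $x$.
\item[(iii)] For every right triangle, $\rho[r:p]=\rho[r:q]+\rho[q:p]-\lambda\rho[r:q]\rho[q:p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $N=\grad u$, the equation is the inhomogeneous linear system $du=\langle N,\cdot\rangle$, $\nabla^*_XN=(1-\lambda u)X$. Its integrability conditions are the symmetry of $\langle\nabla_X^*N,Y\rangle$ and the identity $R^*(X,Y)N=\lambda(\langle Y,N\rangle X-\langle X,N\rangle Y)$. Both hold, which gives existence, uniqueness and smoothness. Integrating the equation for $N$ along $\gamma$ gives the first part of (ii).

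Let $u=\rho[\cdot:p]$, and let $u^*$ solve the dual problem with base point $r$. The function
\[
u+u^*-\lambda uu^*-\langle\grad u,\grad u^*\rangle
\]
has zero differential, by duality of the connections. Evaluating it at $r$ and $p$ gives $\rho[r:p]=u^*(p)$. This proves (i), and hence the rest of (ii). If $(r,q,p)$ is a right triangle, the two gradients are orthogonal at $q$ by (ii), and evaluation at $q$ gives (iii).
\end{proof}

The function $\rho$ is Kurose's divergence. Where $1-\lambda\rho>0$ we set
\[
\Lv=-\frac1\lambda\log(1-\lambda\rho)\qquad(\Lv=\rho\text{ if }\lambda=0).
\]
Working in simply connected neighborhoods, this defines $\Lv$ near the diagonal of any manifold of constant curvature. By (iii) it satisfies \eqref{eqn:P}. The function $u=\Lv[\cdot:y]$ solves $\nabla du=g+\lambda\,du\otimes du$, so $\Lv$ induces the given structure.

\begin{lemma}\label{lem:chart}
Let $U\subset\M$ be an open set in which any two points are joined by a primal geodesic. Let $\Lv$ be a smooth function on $U\times U$ such that $\rho=(1-e^{-\lambda\Lv})/\lambda$ satisfies \eqref{eqn:rho} for all $y\in U$ (with $\rho=\Lv$ if $\lambda=0$). Then there is a diffeomorphism $\xi$ from $U$ onto an open convex set under which $\Lv$ takes the form \eqref{eqn:L}.
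\end{lemma}
\begin{proof}
Fix $o\in U$ and put
\[
\varphi=\Lv[\cdot:o],\qquad f_0=e^{-\lambda\varphi},\qquad f_i=-\partial_{y^i}\rho[\cdot:y]\big|_{y=o}\quad(1\le i\le d).
\]
All the $f_i$ solve $\nabla df=-\lambda fg$, and their $1$-jets at $o$ are independent. A solution is determined by its $1$-jet at any one point. Hence $f_0,\dots,f_d$ form a basis of the solutions and have independent $1$-jets everywhere. It follows that $\xi=(f_1,\dots,f_d)/f_0$ is a local diffeomorphism.

Along a nonconstant primal geodesic the Wronskians $f_0\dot f_i-f_i\dot f_0$ are constant, so $\dot\xi$ is a positive multiple of a fixed nonzero vector. Thus $\xi$ maps geodesics injectively onto segments. So $\xi$ is injective and its image is convex.

The difference $\rho[\cdot:y]-\rho[\cdot:o]$ also solves $\nabla df=-\lambda fg$, so it is $f_0$ times an affine function of $\xi$. This says that $e^{\lambda(\varphi-\Lv[\cdot:y])}$, or $\varphi-\Lv[\cdot:y]$ if $\lambda=0$, is affine in $\xi$. Computing its $1$-jet at $y$ gives \eqref{eqn:L}. The Hessian of $\Lv[\cdot:y]$ at $y$ is $g=D^2\varphi+\lambda(D\varphi)(D\varphi)^\top$, which is therefore positive definite.
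\end{proof}

\section{From the order property to a Hessian equation}\label{sec:hessian}
\subsection{Chains of geodesic steps}
Let $\omega$ be a nowhere vanishing $1$-form on an open set $W$, and let $\epsilon>0$. A \emph{step} is a move from $x$ to $\exp_xv$, along a geodesic in $W$, with $v\in\ker\omega_x$ and $0<|v|<\epsilon$. A piecewise smooth curve $\gamma$ is \emph{$\omega$-positive} if $\omega(\dot\gamma)>0$, including one-sided derivatives. The next lemma applies equally to $\nabla$ and to $\nabla^*$.

\begin{lemma}\label{lem:chain}
Suppose that $(\nabla_v\omega)(v)>0$ for all nonzero $v\in\ker\omega$. If $\gamma:[0,1]\to W$ is $\omega$-positive, then $\gamma(1)$ is reached from $\gamma(0)$ by a finite nonempty sequence of steps.
\end{lemma}
\begin{proof}
Fix $x_0\in W$. We work in a convex normal neighborhood of $x_0$ in $W$ on which $|\exp_x^{-1}y|<\epsilon$. Since $d\ge2$, there is a local unit vector field $X$ in $\ker\omega$. Put
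\[
\sigma_x(s)=\exp_x(sX),\qquad G(s;x,y)=\omega\bigl(\exp^{-1}_{\sigma_x(s)}y\bigr).
\]
Then $G(s;x_0,x_0)=-s\,\omega(\dot\sigma_{x_0}(s))=-s^2(\nabla_X\omega)(X)+O(s^3)$. So there are a small $s_0>0$ and a neighborhood $W_0$ of $x_0$ such that $G(s_0;x,y)<0$ for $x,y\in W_0$.

If $x,y\in W_0$ and $G(0;x,y)=\omega(\exp_x^{-1}y)>0$, then $G(s;x,y)=0$ for some $s\in(0,s_0)$. Hence $y$ is reached from $x$ in one or two steps, via $\sigma_x(s)$. By compactness this applies to consecutive points of a sufficiently fine subdivision of $\gamma$.
\end{proof}

\subsection{Spheres}
Let $z$ be $\nabla^*$-normal coordinates centered at $p$. Define
\[
E_p=z^i\partial_i,\qquad \omega_p=\langle E_p,\cdot\rangle .
\]
Then $E_p(x)=-(\exp_x^*)^{-1}p$ and $\nabla^*_{E_p}E_p=E_p$. The Christoffel symbols of $\nabla^*$ vanish at $z=0$, so \eqref{eqn:dual} gives $\nabla\omega_p=g+O(|z|^2)$. For the same reason $\partial_kg_{ij}(0)=-C_{kij}$ is totally symmetric. Therefore
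\begin{equation}\label{eqn:psi}
\omega_p=d\psi_p+O(|z|^3),\qquad \psi_p=\tfrac12g_{ij}(0)z^iz^j+\tfrac13\partial_kg_{ij}(0)z^iz^jz^k .
\end{equation}
It follows that $\nabla d\psi_p=g+O(|z|^2)$. Integrating along a primal geodesic, we get for unit $v\in T_p\M$
\begin{equation}\label{eqn:psi2}
\psi_p(\exp_ptv)=\tfrac12t^2+\tfrac16C(v,v,v)t^3+O(t^4).
\end{equation}

For the rest of this section $\Dv$ has the order property. Around a given point we fix a $\nabla$-convex normal neighborhood $V$ which is so small that the following hold. The function $\Dv$ is defined on $V\times V$. For each $p\in V$, the form $\omega_p$ is defined on $V$, and $(\nabla_v\omega_p)(v)>0$ for $v\neq0$. Finally, \eqref{eqn:O} applies to the right triangles formed by short geodesics between points of $V$.

\begin{lemma}\label{lem:spheres}
Let $p\in V$.
\begin{enumerate}
\item[(i)] $\Dv[\cdot:p]$ is strictly increasing along $\omega_p$-positive curves in $V\setminus\{p\}$.
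\item[(ii)] Each point of $V\setminus\{p\}$ has a coordinate box, with a coordinate $u$, on which $du=a\,\omega_p$ with $a>0$. On this box $u(y)<u(y')$ implies $\Dv[y:p]<\Dv[y':p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x\to x'$ is a step for $\omega_p$, then $(x',x,p)$ is a right triangle. Taking $r=q=x$ and $r'=x'$ in \eqref{eqn:O} gives $\Dv[x:p]<\Dv[x':p]$. Now apply Lemma \ref{lem:chain}.

(ii) Suppose that $\ker\omega_p$ is not involutive. Then there are vector fields $X,Y$ in $\ker\omega_p$ and a point $x$ at which $\omega_p([X,Y])<0$. Following $X,Y,-X,-Y$ in turn, each for time $t$, leads from $x$ to $x_t=x+t^2[X,Y]+O(t^3)$ in coordinates. Fix $t>0$ so small that the coordinate segment from $x_t$ back to $x$ is $\omega_p$-positive.

Now add $\eta E_p$ to each of the four fields, with $\eta>0$ small. The four arcs become $\omega_p$-positive, and by continuity the closing segment remains so. This closed $\omega_p$-positive curve contradicts (i).

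Thus the Frobenius theorem provides the box. If $u(y)<u(y')$, the coordinate segment from $y$ to $y'$ is $\omega_p$-positive, and (i) applies.
\end{proof}

\subsection{The Hessian equation}
\begin{proposition}\label{prop:hessian}
Let $x\in\M$ and let $e\in T_x\M$ be a unit vector. For arbitrarily small numbers $s>0$ there are smooth functions $u,n$ near $x$ such that
\begin{equation}\label{eqn:H}
\nabla du=g+n\,du\otimes du,\qquad \grad u(x)=se .
\end{equation}
\end{proposition}
\begin{proof}
Choose $V$ around $x$, and let $p=\exp_x^*(-\delta e)$ with $\delta>0$ small, so that $E_p(x)=\delta e$. Let $u$ be given near $x$ by Lemma \ref{lem:spheres}(ii), and let $q$ be any point of the box.

\emph{Step 1: the order defined by $\Dv[\cdot:q]$.} Take Morse coordinates $\zeta$ at $q$ in which $\psi_q=|\zeta|^2/2$. By \eqref{eqn:psi}, $|\omega_q-d\psi_q|\le K_0|\zeta|^3$ for some $K_0$. Fix $K>8K_0(1+2\pi)$. We claim that for small $h>0$,
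\begin{equation}\label{eqn:compare}
|\zeta(r)|=h,\quad|\zeta(r')|=h+Kh^3\quad\Longrightarrow\quad\Dv[r:q]<\Dv[r':q].
\end{equation}
Indeed, join $r$ to $r'$ by $\zeta(t)=(h+tKh^3)\theta(t)$, $0\le t\le1$, where $\theta$ moves on the unit sphere with speed at most $\pi$. This is possible as $d\ge2$. If $Kh^2\le1$, then
\[
\omega_q(\dot\zeta)\ge Kh^4-K_0(2h)^3(1+2\pi)h>0,
\]
and Lemma \ref{lem:spheres}(i) gives \eqref{eqn:compare}.

\emph{Step 2: comparison of Taylor coefficients.} For a unit vector $v\in\ker du(q)$, put
\[
A(v)=\nabla du(v,v),\qquad B(v)=(\nabla_v\nabla du)(v,v).
\]
These are the second and third derivatives of $u(\exp_qtv)$ at $t=0$. Let $r_v(h)=\exp_qtv$, where $t>0$ is determined by $|\zeta(r_v(h))|=h$. By \eqref{eqn:psi2} we have $t^2=h^2-\frac13C(v,v,v)h^3+O(h^4)$, so
\begin{equation}\label{eqn:expand}
u(r_v(h))=u(q)+\tfrac12A(v)h^2+\tfrac16\bigl(B(v)-A(v)C(v,v,v)\bigr)h^3+O(h^4).
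\end{equation}

Let $v'$ be another unit vector in $\ker du(q)$. The triples $(r_v(\cdot),q,p)$ and $(r_{v'}(\cdot),q,p)$ are right triangles. By \eqref{eqn:compare} and \eqref{eqn:O} we have $\Dv[r_v(h):p]<\Dv[r_{v'}(h+Kh^3):p]$. Lemma \ref{lem:spheres}(ii) then gives
\[
u(r_v(h))\le u(r_{v'}(h+Kh^3))=u(r_{v'}(h))+O(h^4).
\]
We may exchange $v$ and $v'$. Hence the coefficients of $h^2$ and $h^3$ in \eqref{eqn:expand} do not depend on $v$. The second of them is odd in $v$, so it vanishes. We have shown that, for some number $m=m(q)$,
\begin{equation}\label{eqn:AB}
A(v)=m,\qquad B(v)=m\,C(v,v,v)\qquad\text{for all unit }v\in\ker du(q).
\end{equation}
Since $\nabla du=a\nabla\omega_p$ on $\ker du$, the function $m$ is smooth and positive.

\emph{Step 3: normalization.} The field $N=\grad u=aE_p$ satisfies $\nabla_N^*N\parallel N$. Hence $\nabla du(N,v)=0$ for $v\in\ker du$. Together with \eqref{eqn:AB} this gives
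\[
\nabla du=m\,g+n\,du\otimes du
\]
with $n$ smooth. Differentiating, we find $B(v)=dm(v)+m\,C(v,v,v)$. So $dm$ vanishes on $\ker du$, and $m$ is a function of $u$ on the box. Replacing $u$ by $\int du/m(u)$, which changes $n$ and $a>0$, we arrange that $m\equiv1$.

Now $\grad u(x)=a(x)\delta e$, and $a(x)(\nabla_v\omega_p)(v)=1$ for unit $v\perp e$. As $\delta\to0$ we have $\nabla\omega_p(x)\to g$, so $a(x)\to1$ and $s=a(x)\delta\to0$.
\end{proof}

\section{Curvature}\label{sec:curvature}
Let $\nabla du=g+n\,du\otimes du$. We insert this into the Ricci identity
\[
(\nabla_X\nabla du)(Y,Z)-(\nabla_Y\nabla du)(X,Z)=-du(R(X,Y)Z).
\]
The terms containing $C$ cancel by symmetry, and we obtain
\begin{equation}\label{eqn:ricci}
\begin{split}
du(R(X,Y)Z)={}&n\bigl(du(X)\langle Y,Z\rangle-du(Y)\langle X,Z\rangle\bigr)\\
&-\bigl(dn(X)du(Y)-dn(Y)du(X)\bigr)du(Z).
\end{split}
\end{equation}

\begin{proposition}\label{prop:curvature}
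If the conclusion of Proposition \ref{prop:hessian} holds for all $x$ and $e$, then $\M$ has constant curvature.
\end{proposition}
\begin{proof}
Let $S$ be the symmetric part of the tensor $(X,W)\mapsto\frac1{d-1}\sum_iR(X,e_i,e_i,W)$, where $(e_i)$ is an orthonormal frame. Let $u,n$ solve \eqref{eqn:H}. Near $x$ write $N=\grad u=se$, where now $s>0$ is a function and $e$ is a unit vector field.

By \eqref{eqn:ricci}, $R(e,X,X,e)=n$ for every unit $X\perp e$. Taking the trace, we get
\begin{equation}\label{eqn:n}
R(e,X,X,e)=S(e,e),\qquad n=\frac{S(N,N)}{\langle N,N\rangle}.
\end{equation}
The second identity holds on a neighborhood of $x$, so it can be differentiated. For $X\perp e$, equation \eqref{eqn:H} gives $\nabla_X^*N=X$. Hence
\[
dn(X)=\frac2sS(X,e)+Q(X,e),\qquad Q(X,e):=(\nabla_X^*S)(e,e)-S(e,e)(\nabla_X^*g)(e,e).
\]
On the other hand, \eqref{eqn:ricci} with $Y=Z=e$ gives $R(e,X,e,e)=s\,dn(X)$. Thus
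\[
R(e,X,e,e)=2S(X,e)+s\,Q(X,e).
\]
For fixed $x$, $e$ and $X$ this holds for more than one value of $s$, and only $s$ depends on the solution $u$. Therefore, for every orthonormal pair $(e,X)$,
\begin{equation}\label{eqn:split}
R(e,X,e,e)=2S(X,e),\qquad Q(X,e)=0 .
\end{equation}

Fix such a pair and put $b(Z,W)=R(e,X,Z,W)$. The form $b$ does not change when the pair is rotated in its plane. Differentiating the identity $b(X,e)=S(e,e)$ of \eqref{eqn:n} along this rotation gives
\[
b(X,X)-b(e,e)=2S(X,e).
\]
But \eqref{eqn:split}, applied to $(e,X)$ and to $(X,-e)$, gives $b(e,e)=2S(X,e)$ and $b(X,X)=-2S(X,e)$. Hence $S(X,e)=0$ for all orthonormal pairs, that is, $S=\lambda g$ for a function $\lambda$.

Now $Q(X,e)=d\lambda(X)$. So \eqref{eqn:split} shows that $\lambda$ is constant, and \eqref{eqn:n} shows that $n\equiv\lambda$. The second line of \eqref{eqn:ricci} therefore vanishes. Since the direction of $du(x)$ is arbitrary, $R(X,Y)Z=\lambda(\langle Y,Z\rangle X-\langle X,Z\rangle Y)$.
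\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
If the curvature is constant, then $\Lv$ has the order property. The converse follows from Propositions \ref{prop:hessian} and \ref{prop:curvature}.

For the last assertion, shrink $V$ so that $\Lv$ is smooth near $\overline V\times\overline V$ and positive off the diagonal. By Lemma \ref{lem:rho}(ii), we may also assume that $d\Lv[\cdot:y]$ is a positive multiple of $\omega_y$ on $V\setminus\{y\}$. The Morse lemma with parameters gives a coordinate ball $V_1$ around the given point and a number $\ell^*>0$ with the following property. For $y\in V_1$, the set
\[
B_y=\{x\in V:\Lv[x:y]<\ell^*\}
\]
is relatively compact in $V$, and is a ball in coordinates $\zeta$ for which $\Lv[\cdot:y]=|\zeta|^2/2$.

Two points of $B_y\setminus\{y\}$ with different values of $|\zeta|$ are joined by a spiral along which $|\zeta|$ has positive derivative. This curve is $\omega_y$-positive. By Lemma \ref{lem:spheres}(i), for $y\in V_1$ and $x,x'\in B_y$,
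\begin{equation}\label{eqn:mono}
\Lv[x:y]<\Lv[x':y]\quad\Longrightarrow\quad\Dv[x:y]<\Dv[x':y],
\end{equation}
the case $x=y$ being trivial.
\end{proof}

\section{Pythagorean laws}\label{sec:laws}
\subsection{Local classification}
\begin{proof}[Proof of Theorem \ref{thm:law}]
Since $F$ is strictly increasing in its first variable, the order property holds, and the curvature is constant. We keep the notation of the last proof, with $V$ so small that the law applies in it. Degenerate triangles give $F(\Dv[r:q],0)=\Dv[r:q]$. Hence
\begin{equation}\label{eqn:leg}
\Dv[r:p]>\Dv[r:q]\quad\text{for right triangles with }p\ne q .
\end{equation}
Along a primal geodesic issuing from $y\in V_1$, the function $\rho[\cdot:y]$ is strictly convex by \eqref{eqn:rho}. So $\Lv[\cdot:y]$ increases along it and takes every value in $[0,\ell^*)$.

Let $\mathcal P=\{(x,y):y\in V_1,\ x\in B_y\}$. We first show that for pairs in $\mathcal P$,
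\begin{equation}\label{eqn:joint}
\ell:=\Lv[x:y]<\ell':=\Lv[x':y']\quad\Longrightarrow\quad\Dv[x:y]<\Dv[x':y'].
\end{equation}
By \eqref{eqn:mono} we may assume $y\neq y'$. Divide the coordinate segment from $y$ to $y'$ into $k$ equal parts by points $y=y_0,\dots,y_k=y'$, and put $b_j=\Lv[y_j:y_{j+1}]$. Then $\sum_jb_j=O(1/k)$. For large $k$ we can therefore choose numbers $a_j$ with
\[
\ell<a_0,\qquad a_j+b_j<a_{j+1},\qquad a_{k-1}+b_{k-1}<\ell'.
\]
Choose $x_j$ such that $(x_j,y_j,y_{j+1})$ is a right triangle and $\Lv[x_j:y_j]=a_j$. Then $\Lv[x_j:y_{j+1}]=a_j+b_j$. Using \eqref{eqn:mono} and \eqref{eqn:leg} alternately, we get
\[
\Dv[x:y]<\Dv[x_0:y_0]<\Dv[x_0:y_1]<\Dv[x_1:y_1]<\dots<\Dv[x':y'].
\]

Let $I_\ell$ be the set of values of $\Dv$ on $\mathcal P\cap\{\Lv=\ell\}$. By \eqref{eqn:joint}, the convex hulls of these sets are disjoint. So $I_\ell$ is a single point $\tau(\ell)$ for all $\ell$ outside a countable set of exceptional levels.

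It remains to deal with these levels. Let $V_2\subset V_1$ be a neighborhood of the given point so small that $x\in B_y$ and $\{q\in B_y:\Lv[q:y]\le\Lv[x:y]\}\subset V_1$ for all $x,y\in V_2$. Given $\ell\in(0,\ell^*)$, fix $b\in(0,\ell)$ such that neither $b$ nor $\ell-b$ is exceptional. Let $x,y\in V_2$ with $\Lv[x:y]=\ell$. On the connected sphere $\{q\in B_y:\Lv[q:y]=b\}$ consider the function
\[
q\mapsto\omega_y(\exp_q^{-1}x).
\]
The primal geodesic through $x$ and $y$ meets the sphere between $y$ and $x$, where this function is positive, and on the other side of $y$, where it is negative. So the function vanishes at some $q$. Then $(x,q,y)$ is a right triangle, $\Lv[x:q]=\ell-b$, and
\[
\Dv[x:y]=F(\tau(\ell-b),\tau(b)).
\]
The right side depends only on $\ell$. Hence $\Dv=\tau\circ\Lv$ on $V_2\times V_2$, and $\tau$ is strictly increasing by \eqref{eqn:joint}.

If the law is \eqref{eqn:P}, then $\tau(a+b)=\tau(a)+\tau(b)$ for small $a,b\ge0$. Being increasing, $\tau$ is linear near $0$. Its slope $c$ is locally constant on $\M$, and hence constant.
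\end{proof}

\subsection{Global classification}
\begin{proof}[Proof of Theorem \ref{thm:global}]
Sufficiency is \cite[Theorem 16]{W18}. Conversely, assume \eqref{eqn:P} for all right triangles. By Theorem \ref{thm:law} the curvature is a constant $\lambda$, and after rescaling $\Dv$ we have $\Dv=\Lv$ near the diagonal. Lift $\Dv$ to a function $\widetilde\Dv$ on $\widetilde\M\times\widetilde\M$, where $\widetilde\M$ is the universal cover. It still satisfies \eqref{eqn:P}, and Lemma \ref{lem:rho} defines $\rho$ on all of $\widetilde\M\times\widetilde\M$.

Fix $x\in\widetilde\M$, and put $u^*=\rho[x:\cdot]$ and $N=\grad u^*$. Let $U_x$ be the set of points whose backward trajectory under $N$ converges to $x$. Since $x$ is a nondegenerate minimum of $u^*$, and $u^*$ depends smoothly on $x$, the set $\mathcal U=\{(x,y):y\in U_x\}$ is open.

We have $\nabla_NN=(1-\lambda u^*)N$, so nonconstant trajectories are reparameterized primal geodesics. By Lemma \ref{lem:rho}(ii), the trajectories near $x$ are the geodesics issuing from $x$. Thus each $y\in U_x\setminus\{x\}$ is joined to $x$ by a primal geodesic tangent to $N(y)\ne0$. Conversely, by the same lemma, a primal geodesic from $x$ is a trajectory, with $u^*$ increasing, up to and including the first zero of $1-\lambda u^*$, if there is one.

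\emph{Step 1: there is no such zero.} Suppose that $y$ is a first zero, so that $y\in U_x$. Take a small nonzero $w\perp N(y)$ and put $\gamma(t)=\exp_y^*tw$ and $p=\gamma(1)\in U_x$. Along $\gamma$, the function $f=1-\lambda u^*$ satisfies
\[
\ddot f=-\lambda|\dot\gamma|^2f,\qquad f(0)=\dot f(0)=0 .
\]
So $f\equiv0$, and since $\lambda\neq0$ in this situation, $\dot\gamma(1)\perp N(p)$. Therefore both $(x,y,p)$ and $(x,p,y)$ are right triangles. Adding the two instances of \eqref{eqn:P} gives $\widetilde\Dv[y:p]+\widetilde\Dv[p:y]=0$. This is impossible for distinct nearby points.

Consequently $U_x$ is the set of endpoints of all primal geodesics from $x$. On $\mathcal U$ we have $1-\lambda\rho>0$, so $\Lv$ is defined and smooth there.

\emph{Step 2: $\widetilde\Dv=\Lv$ on $\mathcal U$.} On $U_x\setminus\{x\}$ the form $\omega=du^*$ does not vanish, and $\nabla^*\omega=(1-\lambda u^*)g>0$. Put $H=\widetilde\Dv[x:\cdot]-\Lv[x:\cdot]$. If $y\to p$ is a short $\nabla^*$-step for $\omega$, then $(x,y,p)$ is a right triangle, and
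\[
H(p)-H(y)=\widetilde\Dv[y:p]-\Lv[y:p]=0 .
\]
Apply Lemma \ref{lem:chain} for $\nabla^*$ in a relatively compact neighborhood of an arc of a trajectory of $N$. It shows that $H$ is constant along trajectories. Since $H=0$ near $x$, we get $H=0$ on $U_x$.

\emph{Step 3: conclusion.} By hypothesis every pair of points of $\M$ lifts to a pair in the open set $\mathcal U$. So $\Dv$ is smooth on $\M\times\M$ and is determined by the structure, which proves uniqueness. Moreover $(1-e^{-\lambda\Dv})/\lambda$, or $\Dv$ itself if $\lambda=0$, satisfies \eqref{eqn:rho} on all of $\M$. Lemma \ref{lem:chart} with $U=\M$ completes the proof.
\end{proof}

\section{Pythagorean relations of finite order}\label{sec:finite}
Let $\Dv$ be a smooth divergence inducing $(g,\nabla,\nabla^*)$, and put $u=\Dv[\cdot:p]$. For $p$ near $x$, the covector $P=du(x)$ is a local coordinate for $p$. As in the regularity theory of optimal transport \cite{MTW05}, we can thus write $\nabla du(x)=\mathcal A(x,P)$ with $\mathcal A$ smooth. Eguchi's formulas for $g$ and $\nabla$ say that
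\[
\mathcal A(x,P)=g+\mathcal A_2(P)+\mathcal A_3(P)+O(|P|^4),
\]
where $\mathcal A_j$ is a homogeneous polynomial of degree $j$ in $P$, with coefficients depending on $x$. We identify vectors and covectors using $g$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\Dv$ be Pythagorean to order $k\in\{4,5\}$. For orthonormal $v,w\in T_q\M$ put $r(t)=\exp_qtv$, $p=\exp_q^*sw$ and
\[
\Delta(t,s)=\Dv[r(t):p]-\Dv[r(t):q]-\Dv[q:p].
\]
The Taylor coefficients of $\Delta$ of total degree at most $k$ vanish for all $q,v,w$. At $q$ we have $P=-sw+O(s^2)$, and the first two $t$-derivatives of $\Delta$ at $t=0$ give, locally uniformly,
\begin{equation}\label{eqn:two}
P(v)=O(s^k),\qquad \mathcal A(q,P)(v,v)=1+O(s^{k-1}).
\end{equation}
Thus $\ker P$ and $w^\perp$ differ by an angle $O(s^{k-1})$, and $\mathcal A_j(P)$ vanishes on $\ker P\times\ker P$ for $2\le j\le k-2$.

Next let $\gamma(s)$ be a dual geodesic from $p$ with unit initial speed. By the first estimate in \eqref{eqn:two}, along $\gamma$ we have $N=\grad u=a\dot\gamma+Y$, where $a=s+O(s^2)$ and $Y=O(s^k)$ are smooth in $s$. Hence $\nabla^*_NN=a\dot a\dot\gamma+O(s^k)$. For a unit vector $X\perp N$ we have $\langle\dot\gamma,X\rangle=O(s^{k-1})$, so $\nabla du(N,X)=O(s^k)$. This gives $\mathcal A_j(P)(P,X)=0$ for $X\in\ker P$ and $2\le j\le k-2$.

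For these $j$ we conclude that $\mathcal A_j(P)=n_j(P)\,P\otimes P$. In components, $\mathcal A_j(P)_{11}P_2^2=\mathcal A_j(P)_{22}P_1^2$. So $P_1^2$ divides $\mathcal A_j(P)_{11}$, and $n_j$ is a polynomial of degree $j-2$. Thus $n_2=n(x)$ does not depend on $P$, and when $k=5$ the function $n_3=\nu$ is linear in $P$.

Let $k=5$. We show that $\nu=0$. Write $O_j$ for $O((|t|+|s|)^j)$, and let $f(t)=\Dv[r(t):p]$ and $f_0(t)=\Dv[r(t):q]$. Let $P$ and $P_0$ be the corresponding differentials at $r(t)$. Then
\[
\ddot f=|\dot r|^2+(n+\nu(P))\dot f^2+O_4,\qquad
\ddot f_0=|\dot r|^2+(n+\nu(P_0))\dot f_0^2+O_4 .
\]
Here $\dot f-\dot f_0=O_5$, $\dot f_0=t+O_2$ and $P-P_0=-sw+O_2$. Hence $\partial_t^2\Delta=-\nu(w)st^2+O_4$. Since $\partial_t^2\Delta=O_4$, we get $\nu(w)=0$.

In both cases, therefore, $\mathcal A(x,P)=g+n(x)P\otimes P+O(|P|^{k-1})$. The remainder is smooth in $(x,P)$, so \eqref{eqn:ricci} holds with an error $O(|P|^{k-2})$. The terms linear in $P$ give
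\[
R(X,Y)Z=n\,(\langle Y,Z\rangle X-\langle X,Z\rangle Y).
\]
If $k=5$, the quadratic terms give $dn\wedge P=0$ for all $P$, so $n$ is constant. If $k=4$ and $d\ge3$, we use Schur's argument. Apply the second Bianchi identity to orthonormal $W,X,Y$ and to $Z=Y$. The terms containing $C$ cancel, leaving $dn(W)X-dn(X)W=0$. Again $n$ is constant.

Finally we show that $k$ cannot be lowered. On any Riemannian manifold, with $\nabla=\nabla^*$ the Levi-Civita connection, the distance satisfies
\[
\operatorname{dist}(\exp_qv,\exp_qw)^2=|v-w|^2-\tfrac13R(v,w,w,v)+O((|v|+|w|)^5).
\]
So $\frac12\operatorname{dist}^2$ is Pythagorean to order $3$, whatever the curvature. On a surface with Gauss curvature $\kappa$, consider near the diagonal
\[
\Dv[x:y]=\tfrac12\operatorname{dist}(x,y)^2+\tfrac1{12}\kappa(y)\operatorname{dist}(x,y)^4 .
\]
It induces the same structure as $\frac12\operatorname{dist}^2$. For orthogonal $v,w$, the fourth order part of its defect is
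\[
-\tfrac16\kappa|v|^2|w|^2+\tfrac1{12}\kappa\bigl((|v|^2+|w|^2)^2-|v|^4-|w|^4\bigr)=0 .
\]
Hence it is Pythagorean to order $4$, even when $\kappa$ is not constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN00} S.~Amari and H.~Nagaoka, \emph{Methods of Information Geometry}, American Mathematical Society, 2000.
\bibitem{AA15} N.~Ay and S.~Amari, A novel approach to canonical divergences within information geometry, \emph{Entropy} 17 (2015), 8111--8129.
\bibitem{C09} C.~Carath\'eodory, Untersuchungen \"uber die Grundlagen der Thermodynamik, \emph{Math. Ann.} 67 (1909), 355--386.
\bibitem{CV81} B.-Y.~Chen and L.~Vanhecke, Differential geometry of geodesic spheres, \emph{J. Reine Angew. Math.} 325 (1981), 28--67.
\bibitem{CKM85} R.~Cooke, M.~Keane and W.~Moran, An elementary proof of Gleason's theorem, \emph{Math. Proc. Cambridge Philos. Soc.} 98 (1985), 117--128.
\bibitem{C91} I.~Csisz\'ar, Why least squares and maximum entropy? An axiomatic approach to inference for linear inverse problems, \emph{Ann. Statist.} 19 (1991), 2032--2066.
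\bibitem{E92} S.~Eguchi, Geometry of minimum contrast, \emph{Hiroshima Math. J.} 22 (1992), 631--647.
\bibitem{GS75} S.~Gudder and D.~Strawther, Orthogonally additive and orthogonally increasing functions on vector spaces, \emph{Pacific J. Math.} 58 (1975), 427--436.
\bibitem{HK00} M.~Henmi and R.~Kobayashi, Hooke's law in statistical manifolds and divergences, \emph{Nagoya Math. J.} 159 (2000), 1--24.
\bibitem{KO22} S.~Kobayashi and Y.~Ohno, On a constant curvature statistical manifold, \emph{Inf. Geom.} 5 (2022); arXiv:2008.13394.
\bibitem{K94} T.~Kurose, On the divergences of 1-conformally flat statistical manifolds, \emph{T\^ohoku Math. J.} 46 (1994), 427--433.
\bibitem{MTW05} X.-N.~Ma, N.~S.~Trudinger and X.-J.~Wang, Regularity of potential functions of the optimal transportation problem, \emph{Arch. Ration. Mech. Anal.} 177 (2005), 151--183.
\bibitem{PW18} S.~Pal and T.-K.~L.~Wong, Exponentially concave functions and a new information geometry, \emph{Ann. Probab.} 46 (2018), 1070--1113.
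\bibitem{W18} T.-K.~L.~Wong, Logarithmic divergences from optimal transport and R\'enyi geometry, \emph{Inf. Geom.} 1 (2018), 39--78; arXiv:1712.03610.
\bibitem{WY19} T.-K.~L.~Wong and J.~Yang, Logarithmic divergences: geometry and interpretation of curvature, in \emph{Geometric Science of Information}, Springer, 2019; arXiv:1906.09103.
\bibitem{WY22} T.-K.~L.~Wong and J.~Yang, Pseudo-Riemannian geometry encodes information geometry in optimal transport, \emph{Inf. Geom.} 5 (2022); arXiv:1906.00030.
\bibitem{WZ22} T.-K.~L.~Wong and J.~Zhang, Tsallis and R\'enyi deformations linked via a new $\lambda$-duality, \emph{IEEE Trans. Inform. Theory} 68 (2022), 5353--5373.
\end{thebibliography}

\end{document}
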